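\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,tikz-cd}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{leftmargin=*}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{setup}[equation]{Setup}
\newtheorem{notation}[equation]{Notation}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\silt}{\mathsf{silt}}
\DeclareMathOperator{\tilt}{\mathsf{tilt}}
\DeclareMathOperator{\presilt}{\mathsf{presilt}}
\DeclareMathOperator{\pretilt}{\mathsf{pretilt}}
\newcommand{\ol}{\overline}
\newcommand{\A}{\Lambda}
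\newcommand{\Ab}{\overline{\Lambda}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\ida}{\mathfrak a}
\newcommand{\Ho}{\mathrm H}
\newcommand{\Z}{\mathbb Z}

\title[Silting bijections under change of rings]
{A short proof of the silting bijections under change of rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gnedin showed that a Noetherian algebra $\Lambda$ over a complete local ring
has the same silting poset as $\Lambda/\mathfrak a\Lambda$ for suitable ideals
$\mathfrak a$, and determined how their tilting complexes correspond.
We give a short proof of the whole theorem. It rests on minimal free
resolutions of Hom-complexes and on an inequality which detects when a
presilting complex is silting. An additional argument removes the hypothesis
on the higher powers of $\mathfrak a$ from the general form of the theorem.
\end{abstract}

\maketitle

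A common way to study an algebra $\A$ over a complete local ring $R$ is to
reduce it modulo an ideal $\ida$ of $R$. This loses much of the derived
category, but in many cases none of the silting theory. This paper addresses
the following question.
\begin{quote}
\emph{How directly can one see that $\A$ and $\A/\ida\A$ have the same silting
complexes?}
\end{quote}

For an $R$-free Noetherian algebra and the maximal ideal, Rickard
\cite{Ri1,Ri2} matched the tilting complexes of the quotient with those tilting
complexes of $\A$ whose endomorphism ring is $R$-free. Gnedin \cite{Gn}
extended this to other ideals and to the silting complexes of Keller and
Vossieck \cite{KV}, partially ordered as in \cite{AI}. Our aim is a simple
proof of his theorem. In its statement, a star indicates that the endomorphism
ring is free over the base ring, and the superscript $R/\ida$ that it is
Tor-independent of $R/\ida$.

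\begin{introthm}[Gnedin; Corollary~\ref{cor/setups}]\label{thm/A}
Let $\A$ be a Noetherian algebra over a complete local ring $R$, and let
$\ida\neq R$ be an ideal. Suppose that one of the following holds.
\begin{enumerate}[leftmargin=3.5em]
\item[\textup{(S1a)}] $\A$ is $R$-free and $R$ is regular.
\item[\textup{(S1b)}] $\A$ is $R$-free and $\ida$ is the maximal ideal.
\item[\textup{(S2)}] $\ida$ has a generating sequence which is regular on both
$R$ and $\A$.
\end{enumerate}
Then the functor $-\otimes^{\mathbb L}_\A\A/\ida\A$ induces bijections
\[
\begin{tikzcd}
\tilt^*_R\A \ar[r,hook] \ar[d,"f_t^*","\wr"'] &
\tilt^{R/\ida}\A \ar[r,hook] \ar[d,"f_t","\wr"'] &
\silt\A \ar[d,"f_s","\wr"'] \\
\tilt^*_{R/\ida}\A/\ida\A \ar[r,hook] &
\tilt\A/\ida\A \ar[r,hook] &
\silt\A/\ida\A
\end{tikzcd}
\]
and $f_s$ is an isomorphism of posets. A basic tilting complex of $\A$ belongs
to $\tilt^{R/\ida}\A$ precisely when its image $\ol T$ satisfies
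$\Hom(\ol T,\ol T[-1])=0$.
\end{introthm}

We prove the more general form \cite[Theorem~6.5]{Gn} as well
(Theorem~\ref{thm/main}). Two observations account for the simplification.
\begin{enumerate}
\item The minimal free resolution of a Hom-complex commutes with reduction
(Lemma~\ref{lem/key}). The comparison of the orders, the tilting statements and
the vanishing of the lifting obstructions are all read off from this one
complex. It replaces the spectral sequences, the local flatness criterion and
the bimodule resolutions of \cite[Sections~2 and~4]{Gn}.
\item Whether a presilting complex generates can be tested by an inequality
between top degrees of morphisms of \emph{perfect} complexes
(Lemma~\ref{lem/generator}). Reduction changes neither side of the inequality.
This replaces the dg Morita theory and the pseudo-finite semi-free resolutions
of \cite[Section~5]{Gn}.
\end{enumerate}
Apart from basic facts recalled where they are needed, we quote only the
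rigidity of Tor over regular local rings \cite{Au,Li}. As in \cite{Gn}, it is
used solely for the claims on $\tilt^{R/\ida}\A$ in case (S1a).

Several ideas are taken from earlier work. Base change of Hom-complexes
combined with Nakayama's lemma is the approach of \cite{Ri1} and \cite{Gn}, and
our proof of injectivity is the one in \cite{Gn}. Successive correction of a
lifted differential is the method of Rickard \cite{Ri2} and Yoshino \cite{Yo},
with roots in work of Eisenbud \cite{Eb}. The tower of approximations in
Lemma~\ref{lem/generator} is a standard construction in silting theory; compare
\cite{AI}. Related results are due to Eisele \cite{Ee} for orders over a
discrete valuation ring, and to Iyama and Kimura \cite{IK} for localizations.

The closest later work is by Fushimi \cite{Fu}, who obtains the bijection $f_s$
as a special case of a theorem on derived base change of dg algebras. That
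proof passes through a correspondence with simple-minded collections,
established by Koszul duality and derived completion. We need none of these
tools, and we do not recover the result for dg algebras.

Section~\ref{sec/setup} fixes the setting and contains the key lemma.
Sections~\ref{sec/ascent}--\ref{sec/generators} carry out the three steps of
the proof, which are put together in Section~\ref{sec/main}.
Section~\ref{sec/weak} is a supplement, not needed for Gnedin's results, which
shows that Tor-independence of $\A$ and $R/\ida$ suffices for lifting.

\subsubsection*{Conventions}
Local rings are commutative and Noetherian. A Noetherian $R$-algebra is one
which is finitely generated as an $R$-module. We use right modules and cochain
complexes. We take $\per\A$ to be the homotopy category of bounded complexes of
finitely generated projective $\A$-modules; $\Hom$ and $\End$ without a
subscript refer to such a category. The thick subcategory generated by $L$ is
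written $\langle L\rangle$. The notation $\Tor_+=0$ means that $\Tor_i=0$ for
all $i>0$.

\section{Setup and recall of basic notions}\label{sec/setup}

\subsection{Setup}
The following assumptions are in force from now on.

\begin{setup}\label{setup}
Let $R$ be a complete local ring, $\ida$ a proper ideal and $\A$ a Noetherian
$R$-algebra such that
\begin{equation}\label{star}\tag{$\star$}
\Tor^R_+(\A,R/\ida)=0.
\end{equation}
A bar denotes the \emph{reduction} $-\otimes_R R/\ida$ of a ring, module,
complex or morphism.
\end{setup}

Reduction is a triangle functor $\per\A\to\per\Ab$. It is the restriction of
the derived functor in Theorem~\ref{thm/A}.

If an $R$-module $A$ satisfies $\Tor^R_+(A,\Rb)=0$, a free resolution of $A$
reduces to one of $\ol A$. For such $A$ and every $\Rb$-module $N$ we therefore
have
\begin{equation}\label{eq/tor}
\Tor_i^R(A,N)\cong\Tor_i^{\Rb}(\ol A,N).
\end{equation}

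\subsection{Recall of silting and tilting complexes}
For $X,Y\in\per\A$ the $R$-modules $\Hom(X,Y[i])$ are finitely generated, and
almost all of them vanish. Put
\[
s(X,Y)=\sup\{i\in\Z\mid\Hom(X,Y[i])\neq0\}\ \in\ \Z\cup\{-\infty\},
\]
and write $X\geq Y$ if $s(X,Y)\leq0$. A complex $L\in\per\A$ is
\emph{presilting} if $L\geq L$, and \emph{pretilting} if $\Hom(L,L[i])=0$ for
all $i\neq0$. If in addition $\A\in\langle L\rangle$, it is \emph{silting},
respectively \emph{tilting}.

Noetherian $R$-algebras are semiperfect \cite[(23.3)]{La}, so $\per\A$ is a
Krull--Schmidt category \cite[Corollary~4.4]{Kr}. An object $L$ is \emph{basic}
if each indecomposable summand has multiplicity one. Equivalently,
$\End(L)/\rad\End(L)$ is a product of division rings.

\begin{notation}
The sets $\presilt\A$, $\pretilt\A$, $\silt\A$ and $\tilt\A$ consist of the
isomorphism classes of basic complexes of the respective kind. We define subsets
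of $\pretilt\A$ by conditions on the endomorphism ring $A$:
\[
\pretilt^*_R\A\colon\ A\text{ is $R$-free},\qquad\quad
\pretilt^N\A\colon\ \Tor^R_+(A,N)=0.
\]
Here $N$ is an $R$-module, and two superscripts impose both conditions. The same
notation is used for $\tilt\A$. For $\Ab$, freeness and $\Tor$ are taken over
$\Rb$.
\end{notation}

The relation $\geq$ is a partial order on $\silt\A$ by
\cite[Theorem~2.11]{AI}.

\subsection{Minimal resolutions of Hom-complexes}
Let $(S,\mathfrak n)$ be a local ring. A right-bounded complex $G$ of finitely
generated free $S$-modules is \emph{minimal} if its differential has image in
$\mathfrak nG$. Let $K$ be a right-bounded complex of finitely generated
$S$-modules. We use three standard facts.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item\label{M1} There is a quasi-isomorphism $G\to K$ with $G$ minimal. Up to
isomorphism of complexes, this \emph{minimal resolution} $G$ depends only on the
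isomorphism class of $K$ in the derived category \cite[Chapter~2]{Ro}.
\item\label{M2} A minimal complex $G$ satisfies
$\sup\{i\mid G^i\neq0\}=\sup\{i\mid\Ho^i(G)\neq0\}$, by Nakayama's lemma.
\item\label{M3} If $\Tor^S_+(K^i,N)=0$ for all $i$, then
$G\otimes_SN\to K\otimes_SN$ is a quasi-isomorphism. Indeed, the cone of
$G\to K$ is a right-bounded exact complex of modules which are acyclic for
$-\otimes_SN$.
\end{enumerate}

For $X,Y\in\per\A$ let $\Hom^\bullet_\A(X,Y)$ be the complex of graded maps, with
differential $e\mapsto d_Ye-(-1)^{|e|}ed_X$. Let $G(X,Y)$ be its minimal
resolution over $R$. Then $\Ho^i(G(X,Y))\cong\Hom(X,Y[i])$, and \ref{M2} gives
\begin{equation}\label{eq/s}
s(X,Y)=\sup\{i\mid G(X,Y)^i\neq0\}.
\end{equation}
For objects of $\per\Ab$ we take the minimal resolution over $\Rb$.

\begin{lem}\label{lem/key}
For $X,Y\in\per\A$ we have $G(\ol X,\ol Y)\cong\ol{G(X,Y)}$. In particular,
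$G(X,Y)$ and $G(\ol X,\ol Y)$ have non-zero terms in the same degrees.
\end{lem}

\begin{proof}
Let $P$ and $Q$ be finitely generated projective $\A$-modules. The $R$-module
$\Hom_\A(P,Q)$ is a summand of some $\A^r$, and the natural map
$\ol{\Hom_\A(P,Q)}\to\Hom_{\Ab}(\ol P,\ol Q)$ is bijective. Both claims follow by
additivity from the case $P=Q=\A$. Hence $K=\Hom^\bullet_\A(X,Y)$ reduces to
$\Hom^\bullet_{\Ab}(\ol X,\ol Y)$. By \eqref{star} and \ref{M3}, the minimal
resolution $G\to K$ reduces to a quasi-isomorphism $\ol G\to\ol K$, and $\ol G$
is again minimal.
\end{proof}

\section{Presilting and pretilting complexes under reduction}\label{sec/ascent}

\subsection{Ascent and descent of presilting complexes}

\begin{prp}\label{prp/s}
Let $X,Y\in\per\A$.
\begin{enumerate}
\item We have $s(X,Y)=s(\ol X,\ol Y)$. So reduction preserves and reflects the
relation $\geq$ and the property of being presilting.
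\item If $X\geq Y$, reduction induces an isomorphism
$\ol{\Hom(X,Y)}\cong\Hom(\ol X,\ol Y)$.
\end{enumerate}
\end{prp}

\begin{proof}
Part (1) follows from Lemma~\ref{lem/key} and \eqref{eq/s}. In (2), the complex
$G=G(X,Y)$ vanishes in positive degrees. So $\Ho^0(G)$ is a cokernel, and
$\ol{\Ho^0(G)}\to\Ho^0(\ol G)$ is bijective. The quasi-isomorphisms $G\to K$ and
$\ol G\to\ol K$ of the preceding proof identify this with the map in question.
\end{proof}

\begin{cor}\label{cor/inj}
Let $L,M\in\per\A$ be presilting. If $\ol L\cong\ol M$, then $L\cong M$.
Moreover, $L$ is basic if and only if $\ol L$ is.
\end{cor}

\begin{proof}
If $\ol L\cong\ol M$, then $s(L,M)=s(\ol L,\ol L)\leq0$, so an isomorphism
$\ol L\to\ol M$ lifts to a morphism $L\to M$. Its cone $C$ satisfies
$s(C,C)=s(\ol C,\ol C)=-\infty$, whence $C\cong0$.

The Noetherian $R$-algebra $A=\End(L)$ satisfies $\ida A\subseteq\rad A$ by
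Nakayama's lemma. Thus $A$ and $\End(\ol L)\cong A/\ida A$ agree modulo their
radicals.
\end{proof}

\subsection{Ascent and descent of pretilting complexes}
The following condition holds whenever $\Rb$ is Tor-rigid in the sense of
\cite{Gn}, and it is all we use of that notion:
\begin{equation}\label{rigid}\tag{TR}
\Tor_1^R(A,\Rb)=0\ \Rightarrow\ \Tor^R_+(A,\Rb)=0
\quad\text{for finitely generated $R$-modules $A$.}
\end{equation}

\begin{prp}\label{prp/tilt}
Let $T\in\per\A$ be presilting and $A=\End(T)$, so that $\ol A\cong\End(\ol T)$.
\begin{enumerate}
\item $T$ is pretilting with $A$ free over $R$ if and only if $\ol T$ is
pretilting with $\ol A$ free over $\Rb$.
\item If $T$ is pretilting, then $\Hom(\ol T,\ol T[-i])\cong\Tor_i^R(A,\Rb)$ for
all $i$.
\item If \eqref{rigid} holds and $\ol T$ is pretilting, then $T$ is pretilting
and $\Tor^R_+(A,\Rb)=0$.
\end{enumerate}
\end{prp}

\begin{proof}
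The complex $G=G(T,T)$ vanishes in positive degrees, and $\Ho^0(G)\cong A$. By
Lemma~\ref{lem/key} we have $\ol G\cong G(\ol T,\ol T)$.

(1) By \ref{M1}, the two conditions say that $G$, respectively $\ol G$, is
concentrated in degree zero.

(2) In this case $G$ is a free resolution of $A$.

(3) Extend $G^{-1}\to G^0$ to a resolution $G'$ of $A$ by finitely generated free
modules. The identity in degrees $-1$ and $0$ extends to a chain map
$u\colon G\to G'$. As $\ol u$ is the identity on cycles of degree $-1$, it maps
$\Ho^{-1}(\ol G)=0$ onto $\Ho^{-1}(\ol{G'})=\Tor_1^R(A,\Rb)$. Now \eqref{rigid}
gives $\Tor^R_+(A,\Rb)=0$, so $\ol u$ is a quasi-isomorphism. By \ref{M3}, the
minimal resolution of the cone of $u$ reduces to an exact minimal complex. It is
therefore zero by \ref{M2}. Thus $u$ is a quasi-isomorphism and $T$ is
pretilting.
\end{proof}

\section{Lifting of presilting complexes}\label{sec/lifting}

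We lift the differential arbitrarily and then correct it, one power of $\ida$ at
a time.

\begin{prp}\label{prp/lift}
Assume that
\begin{equation}\label{starstar}\tag{$\star\star$}
\Tor^R_+(\A,R/\ida^n)=0\quad\text{for all }n>0.
\end{equation}
Then every $P\in\per\Ab$ with $s(P,P)\leq1$ is isomorphic to $\ol L$ for some
$L\in\per\A$.
\end{prp}

\begin{proof}
Finitely generated $R$-modules are $\ida$-adically complete. In particular,
idempotent matrices over $\Ab$ lift to $\A$. So there is a finitely generated
graded projective $\A$-module $L$ with $\ol L=P$ as graded modules. Let
$E=\bigoplus_iE^i$ be its graded endomorphism algebra. As in
Lemma~\ref{lem/key}, the $R$-module $E$ is a summand of some $\A^r$, and $\ol E$
is the graded algebra underlying $\Hom^\bullet_{\Ab}(P,P)$. We need a lift
$d\in E^1$ of $d_P$ with $d^2=0$.

For $n>0$ put $N_n=\ida^n/\ida^{n+1}$. Tensoring
$0\to N_n\to R/\ida^{n+1}\to R/\ida^n\to0$ with $E$ and using \eqref{starstar},
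we obtain $\Tor^R_+(E,N_n)=0$ and
\[
\ida^nE/\ida^{n+1}E\cong E\otimes_RN_n=\ol E\otimes_{\Rb}N_n.
\]
The differential of $\ol E$ makes this a complex. On the left, its differential
is the graded commutator with any lift of $d_P$. By \eqref{eq/tor} we have
$\Tor^{\Rb}_+(\ol E,N_n)=0$, and by \eqref{eq/s} the complex $G(P,P)$ is zero in
degree $2$. Hence \ref{M3} gives
\begin{equation}\label{eq/H2}
\Ho^2(\ida^nE/\ida^{n+1}E)\cong\Ho^2\big(G(P,P)\otimes_{\Rb}N_n\big)=0.
\end{equation}

Let $d_n\in E^1$ be a lift of $d_P$ with $d_n^2\in\ida^nE$; for $n=1$ any lift
will do. Since $d_n^2$ commutes with $d_n$, it defines a cycle in
$\ida^nE/\ida^{n+1}E$. By \eqref{eq/H2} there is $h\in\ida^nE^1$ with
$d_n^2\equiv d_nh+hd_n$ modulo $\ida^{n+1}E$. Then $d_{n+1}=d_n-h$ satisfies
\[
d_{n+1}^2=(d_n^2-d_nh-hd_n)+h^2\in\ida^{n+1}E.
\]
The sequence $(d_n)$ converges, and its limit is the required differential.
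\end{proof}

\section{Presilting complexes as generators}\label{sec/generators}

The next lemma holds for every Noetherian algebra, and so applies to $\Ab$ as
well.

\begin{lem}\label{lem/generator}
A presilting complex $L\in\per\A$ is silting if and only if there is an integer
$c$ such that
\begin{equation}\label{eq/bound}
s(\A,X)\leq s(L,X)+c\qquad\text{for all }X\in\per\A.
\end{equation}
\end{lem}

\begin{proof}
The objects $Z$ which satisfy $s(Z,-)\leq s(L,-)+c$ for some $c$ include $L$,
and they are closed under shifts, cones and direct summands. If $L$ is silting,
they therefore include $\A$.

Conversely, assume \eqref{eq/bound}. Let $X\in\per\A$ with $t=s(L,X)$ finite. A
finite generating set of the $R$-module $\Hom(L[-t],X)$ gives a triangle
\[
L^r[-t]\longrightarrow X\longrightarrow X'\longrightarrow L^r[1-t],
\]
and hence exact sequences
\[
\Hom(L,L^r[i-t])\to\Hom(L,X[i])\to\Hom(L,X'[i])\to\Hom(L,L^r[i-t+1]).
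\]
For $i\geq t$ the first map is onto and the last term is zero. So $s(L,X')<t$.

Starting from $\A$ and repeating this finitely often, we obtain a morphism
$g\colon\A\to Y$ with $s(L,Y)<-c$. Its cone lies in $\langle L\rangle$ by the
octahedral axiom. But \eqref{eq/bound} gives $s(\A,Y)<0$, so $g=0$. The cone is
therefore $Y\oplus\A[1]$, and $\A\in\langle L\rangle$.
\end{proof}

\begin{cor}\label{cor/silt}
A complex $L\in\per\A$ is silting if and only if $\ol L$ is silting.
\end{cor}

\begin{proof}
By Proposition~\ref{prp/s} we may assume that both are presilting. If
$\A\in\langle L\rangle$, then $\Ab\in\langle\ol L\rangle$, since reduction is a
triangle functor. If $\ol L$ is silting, Lemma~\ref{lem/generator} for $\Ab$
gives an integer $c$ with
\[
s(\A,X)=s(\Ab,\ol X)\leq s(\ol L,\ol X)+c=s(L,X)+c
\]
for all $X\in\per\A$. So $L$ is silting by the same lemma for $\A$.
\end{proof}

\section{The silting and tilting bijections}\label{sec/main}

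We now obtain \cite[Theorem~6.5]{Gn}.

\begin{thm}\label{thm/main}
In Setup~\ref{setup}, let $N$ be an $\Rb$-module.
\begin{enumerate}
\item Reduction induces injective maps
\begin{align*}
f_{ps}&\colon\presilt\A\to\presilt\Ab, &
f_s&\colon\silt\A\to\silt\Ab,\\
f^*_{pt}&\colon\pretilt^*_R\A\to\pretilt^*_{\Rb}\Ab, &
f^*_t&\colon\tilt^*_R\A\to\tilt^*_{\Rb}\Ab,\\
f^N_{pt}&\colon\pretilt^{N,\Rb}\A\to\pretilt^N\Ab, &
f^N_t&\colon\tilt^{N,\Rb}\A\to\tilt^N\Ab,
\end{align*}
which preserve and reflect the relation $\geq$.
\item If \eqref{starstar} holds, then $f_{ps}$, $f_s$, $f^*_{pt}$ and $f^*_t$ are
bijective.
\item Assume \eqref{rigid}. Then a complex $T\in\tilt\A$ lies in $\tilt^{\Rb}\A$
if and only if $\Hom(\ol T,\ol T[-1])=0$. If $f_{ps}$ is bijective, then so are
$f^N_{pt}$ and $f^N_t$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prp/s} and Corollary~\ref{cor/inj}, a complex $L\in\per\A$ is
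basic presilting if and only if $\ol L$ is, and $f_{ps}$ is an injection which
preserves and reflects $\geq$. Under \eqref{starstar} it is surjective by
Proposition~\ref{prp/lift}. The other maps are restrictions of $f_{ps}$, so it
remains to compare preimages.

By Proposition~\ref{prp/tilt}\,(1), the preimage of $\pretilt^*_{\Rb}\Ab$ is
$\pretilt^*_R\A$. By Proposition~\ref{prp/tilt}\,(2) and \eqref{eq/tor}, the
preimage of $\pretilt^N\Ab$ contains $\pretilt^{N,\Rb}\A$. Under \eqref{rigid}
it equals this set, by Proposition~\ref{prp/tilt}\,(3) and \eqref{eq/tor}. This
settles the three maps on the left. The three on the right follow, because the
preimage of $\silt\Ab$ is $\silt\A$ by Corollary~\ref{cor/silt}.

Finally, Proposition~\ref{prp/tilt}\,(2) with $i=1$ and \eqref{rigid} give the
description of $\tilt^{\Rb}\A$.
\end{proof}

\begin{cor}\label{cor/setups}
Each of the hypotheses \textup{(S1a)}, \textup{(S1b)} and \textup{(S2)} implies
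\eqref{star}, \eqref{starstar} and \eqref{rigid}. In these cases all six maps of
Theorem~\ref{thm/main} are bijective, and the choice $N=0$ gives
Theorem~\ref{thm/A}.
\end{cor}

\begin{proof}
In (S1a) and (S1b), conditions \eqref{star} and \eqref{starstar} hold since $\A$
is free. In (S1a), condition \eqref{rigid} is a case of the theorem of Auslander
and Lichtenbaum \cite{Au,Li}: for finitely generated modules $A,B$ over a regular
local ring, $\Tor_i(A,B)=0$ implies $\Tor_j(A,B)=0$ for all $j\geq i$. In (S1b),
$\Tor^R_1(A,\Rb)=0$ says that the minimal resolution of $A$ is zero in degree
$-1$, so $A$ is free.

In (S2), let $\mathbf x$ be the given sequence. As it is $R$-regular,
$\Tor^R_i(A,\Rb)$ is the Koszul homology $\Ho_i(\mathbf x;A)$. For finitely
generated $A\neq0$, this vanishes for $i=1$ if and only if it vanishes for all
$i>0$, if and only if $\mathbf x$ is $A$-regular
\cite[Corollaries~1.6.14 and~1.6.19]{BH}. This gives \eqref{rigid} and
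\eqref{star}. The $\Rb$-modules $\ida^n/\ida^{n+1}$ are free
\cite[Theorem~1.1.8]{BH}, so \eqref{starstar} follows by induction on $n$.
\end{proof}

\section{Lifting under Tor-independence alone}\label{sec/weak}

Condition \eqref{starstar} served only to control the quotients
$\ida^nE/\ida^{n+1}E$. It can be avoided by making the corrections in an $R$-free
dg algebra instead. We use Tate's method of adjoining variables \cite{Ta} and the
usual calculus of Maurer--Cartan elements, as in \cite{ELO}.

\begin{prp}\label{prp/weak}
Proposition~\ref{prp/lift}, and hence Theorem~\ref{thm/main}\,\textup{(2)}, hold
in Setup~\ref{setup} without the assumption \eqref{starstar}.
\end{prp}

For the map $f_s$, this conclusion is also a special case of
\cite[Theorem~3]{Fu}.

\begin{proof}
Define $L$, $E$ and $N_n$ as in the proof of Proposition~\ref{prp/lift}, and
choose $w\geq2$ with $E^p=0$ for $p>w$. Regard $E^+=E^1\oplus\dots\oplus E^w$ as
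a non-unital dg algebra with zero differential.

(1) There are a non-unital dg $R$-algebra $(F,\delta)$ and a morphism
$\pi\colon F\to E^+$ with the following properties. The complex $F$ is a direct
sum of subcomplexes $F_p$ of \emph{weight} $p=1,\dots,w$, weights add under
multiplication, and $\pi$ restricts to a free resolution $F_p\to E^p[-p]$, with
$F_p$ in degrees $\leq p$.

To construct them, start with the free non-unital algebra on generators of the
$R$-modules $E^p$, $p\geq1$, placed in weight and degree $p$. For $j=1,2,\dots$
in turn, and for all $p\geq1$, adjoin free non-commuting variables of weight $p$
and degree $p-j$. Let $\pi$ send them to zero, and let their boundaries generate
the cycles of weight $p$ and degree $p-j+1$ in $\ker\pi$. Finally, factor out all
weights above $w$.

By \eqref{star}, each $\ol{F_p}$ resolves $\ol{E^p}[-p]$. So $\ker\ol\pi$ is
exact in each weight.

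(2) For $x$ of degree one in $F$ or $\ol F$, put $c(x)=\delta x+x^2$ and
$\delta_x=\delta+[x,-]$, where the bracket is the graded commutator. For $h$ of
degree one, the Leibniz rule gives
\begin{equation}\label{eq/MC}
\delta_x(c(x))=0,\qquad c(x-h)=c(x)-\delta_x(h)+h^2,\qquad
\delta_x^2=[c(x),-].
\end{equation}
We claim that $d_P$ has a preimage $z\in\ol F$ of degree one with $c(z)=0$. Take
any preimage $z$ of degree one. Then $c(z)\in\ker\ol\pi$, because $d_P^2=0$.
Suppose that $c(z)$ has no component of weight below $p$. Since $[z,-]$ raises
weights, its component of weight $p$ is a $\delta$-cycle by \eqref{eq/MC}. It
thus equals $\delta h$ for some $h\in\ker\ol\pi$ of weight $p$ and degree one.
Then $c(z-h)$ has no component of weight below $p+1$. The claim follows after at
most $w$ steps.

(3) Now $K=(\ol F,\delta_z)$ is a complex, and $\ol\pi$ is a chain map from $K$
onto the subcomplex $\ol{E^+}$ of $\Hom^\bullet_{\Ab}(P,P)$. Its kernel is exact,
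because the finite filtration by weight has exact subquotients. Hence
$\Ho^i(K)\cong\Hom(P,P[i])=0$ for $i\geq2$. The exact sequence of free modules
$K^1\to K^2\to\dots\to K^w\to0$ splits, so $\Ho^2(K\otimes_{\Rb}N_n)=0$. As $F$
is $R$-free, we have $K\otimes_{\Rb}N_n\cong\ida^nF/\ida^{n+1}F$.

Let $x_n\in F^1$ be a lift of $z$ with $c(x_n)\in\ida^nF$; for $n=1$ any lift
will do. By \eqref{eq/MC} and the vanishing just shown, there is
$h\in\ida^nF^1$ with $c(x_n)\equiv\delta_{x_n}(h)$ modulo $\ida^{n+1}F$. Then
$x_{n+1}=x_n-h$ satisfies $c(x_{n+1})\in\ida^{n+1}F$. The elements
$\pi(x_n)\in E^1$ converge to a lift $d$ of $d_P$. Since
$\pi(x_n)^2=\pi(c(x_n))\in\ida^nE$, we have $d^2=0$.
\end{proof}

\end{document}
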